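# Kinetic $k$-Median and $k$-Means Without the Spread

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-median and $k$-means for $n$ points that move in a Euclidean space of fixed dimension along polynomial trajectories of bounded degree. We give a randomized kinetic data structure that explicitly maintains exactly $k$ centers whose cost is within a constant factor of the optimum at all times. It uses $\tilde O(n)$ space, and both its number of events and its total running time are $\tilde O(n^2)$. None of these bounds depends on $k$ or on the spread of the points. For $k=\Theta(n)$, any constant factor approximation with centers at input points may be forced to change $\Omega(n^2)$ times. Our main tool is a near-linear bound on how far approximately minimum bases of a matroid can drift apart when the weights are logarithms of polynomials.

## 1 Introduction

An instance of *$(k,z)$-clustering* consists of a set $P$ of $n$ points in $\mathbb R^d$ and an integer $k<n$. A solution is a set $C$ of $k$ *centers*, and its cost is $\sum_{p\in P}\operatorname{dist}(p,C)^z$. The case $z=1$ is *$k$-median* and the case $z=2$ is *$k$-means*. We write $\mathrm{OPT}$ for the least cost of any $k$ centers in $\mathbb R^d$.

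When the points represent vehicles, wireless devices or particles in a simulation, they all move at once, and a good solution does not stay good. The standard model for this situation is the *kinetic data structure* of Basch, Guibas and Hershberger [2]. Such a structure keeps a set of simple inequalities, called *certificates*, which prove that its output is correct. It does work only at an *event*, when a certificate fails. The aim is to have near-linear space, polylogarithmically many certificates per point, polylogarithmic time per event, and not many more events than the output needs changes in the worst case.

Formally, in the *kinetic $(k,z)$-clustering* problem every point follows a continuous trajectory for $t\ge0$. A trajectory consists of *pieces*, on each of which the coordinates are polynomials of degree at most $s$. The algorithm learns a piece when it begins. Let $N$ be the total number of pieces, where $n\le N\le n^{O(1)}$; purely polynomial motion has $N=n$. We assume that the trajectories do not depend on the random choices of the algorithm and that no two points collide. Points may come arbitrarily close, so the *spread*, which is the ratio of the largest to the smallest distance, is unbounded. The task is to maintain $k$ centers $C\subseteq P$, each of which moves with its point.

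**Our contribution.** We solve this problem up to a constant factor in the cost and polylogarithmic factors in the worst-case number of events. Throughout, $d\ge2$, $s$ and $z\ge1$ are fixed, hidden constants may depend on them, and $\tilde O$ hides only powers of $\log n$.

**Theorem 1.1.** *For every $k<n$ there is a randomized kinetic data structure with the following guarantees, which hold with high probability. At all times it explicitly stores $k$ centers $C\subseteq P$ of cost $O(1)\cdot\mathrm{OPT}$. It uses $\tilde O(n)$ space, and every point occurs in $\tilde O(1)$ certificates. The number of events, the number of changes to $C$, and the total running time are $\tilde O(nN)$.*

**Theorem 1.2.** *For every odd $k$, every $n>k$ and every $A\ge1$, there are $n$ points moving linearly in the plane for which any $A$-approximate set of $k$ centers $C\subseteq P$ must change $\Omega(k^2)$ times.*

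Thus for polynomial motion the number of events is optimal up to polylogarithmic factors when $k=\Theta(n)$. We do not claim optimality for small $k$. The time per event is polylogarithmic in the amortized sense, since one event may start a sequence of repairs. The approximation ratio given by our proof is doubly exponential in $d$.

**Comparison with prior work.** To our knowledge, no kinetic constant factor approximation with a near-quadratic number of events was known for $k$-median or $k$-means with $k$ part of the input, even for bounded spread. The closest result is the kinetic facility location structure of Degener, Gehweiler and Lammersen [6]. It maintains a constant factor approximation with $O(n^2\log^2(nR))$ events, where $R$ measures the range of the opening costs and demands. In that problem the opening costs fix the relevant distance scales in advance, and the number of facilities is free. With exactly $k$ centers, the relevant scale changes with the motion and can pass through arbitrarily many orders of magnitude.

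For $k$-center, Gao, Guibas and Nguyen [13] maintain an $8$-approximation, and Friedler and Mount [12] improve the ratio and allow outliers. The bounds in both papers depend on the spread. Har-Peled [16] computes a single $k$-center clustering that is good at all times, but it needs more than $k$ clusters. Mobile $1$-medians are studied in [4]. For spanners, the dependence on the spread was removed by Abam and de Berg [1], and we use their pair decomposition.

There is also a large literature on *dynamic* clustering, where points are inserted and deleted. Constant factor approximations are known with update time $k$ times factors polylogarithmic in $n$ and the spread, both amortized [5] and worst-case [10]. These results do not bound the number of updates needed to follow a continuous motion. Temporal clustering [7, 8] concerns a finite sequence of snapshots and restricts or charges the movement of the centers.

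**Technical contribution.** Our algorithm is a local search. The main difficulty is to bound the number of its moves without counting distance scales. It rests on four ideas.

1. *Cores.* We maintain $k$ well-separated balls, each labeled with an estimate of the number of points it contains. Valuing a ball by its radius and its number of points, and letting disjoint balls pay for the solution, goes back to Mettu and Plaxton [19]; a dynamic version appears in [15]. The actual center is chosen inside the ball in a separate step, in the spirit of the robust centers of [10, 11].

2. *A potential without a preferred scale.* We add up the logarithms of the edge lengths of a minimum spanning tree of the cores and the logarithms of their labels. Every move increases this sum, corrected by a penalty term, by at least one.

3. *Reduction to matroids.* The spanning tree term is the difference of the weights of two approximately minimum bases. One is a spanning tree of $P$ and the other is a forest with $n-k$ edges.

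4. *A drift theorem.* The motion can change the potential by an unbounded amount. However, in any matroid, the weights of all approximately minimum bases change at almost the same rate: the largest difference of rates has a near-linear integral over time. This bounds the number of moves.

Sections 2 and 3 describe the algorithm and prove the approximation ratio. Section 4 counts the moves, and Section 5 gives the implementation. Proofs that are omitted from the main text, including that of Theorem 1.2, are in the appendices.

## 2 Preprocessing phase

All geometric notation refers to the current time. We write $|pq|$ for the distance between $p$ and $q$, $B(x,r)$ for a closed ball, and $\#U$ for $|P\cap U|$. We assume $k\ge2$; the easy case $k=1$ is treated at the end of Section 5.

Let $\tau$ be the kissing number of $\mathbb R^d$. We use two standard facts about finite point sets: a point is a nearest neighbor of at most $\tau$ others, and it has degree at most $\tau$ in any minimum spanning tree. Set
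$$\beta=\frac1{100\tau},\qquad \alpha=\frac{\beta}{100}.$$

**Samples.** A *mass* is a power of two between $1$ and $n$. Let $K$ be a sufficiently large multiple of $\lceil\log n\rceil$. For each mass $m$ let $K_m=\min\{m,K\}$, and let $P_m$ contain each point independently with probability $K_m/m$. In particular $P_1=P$. The samples are drawn once.

**Lemma 2.1.** *With high probability the following hold at all times, for every mass $m$ and every set $U$ that is a ball or a difference of two balls.*

(a) *If $\#U\ge2m$, then $|P_m\cap U|\ge K_m$.*

(b) *If $|P_m\cap U|\ge K_m/2$, then $\#U\ge m/4$.*

(c) *$|P_m\cap U|\le2K_m\max\{1,\#U/m\}$.*

We condition on this event; the rest of the paper is deterministic. Let $R_m(x)$ be the least radius for which $B(x,R_m(x))$ contains $K_m$ points of $P_m$, or $\infty$ if there is none. Note that $R_1(x)=0$ for $x\in P$.

**Separated pairs.** We use the following form of the decomposition in [1]. Fix $O(1)$ closed simplicial cones whose interiors cover $\mathbb R^d\setminus\{0\}$. Each cone has an *axis* that makes an angle of at most $\pi/12$ with every vector in the cone.

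A cone is the set on which $d$ linear forms are nonnegative. Rank the points by each of these forms. For each product of $d$ dyadic intervals of ranks, all of length at least two, define a pair $(V^-,V^+)$. The set $V^-$ consists of the points that lie in the lower half of every interval, and $V^+$ of those that lie in the upper half of every interval. The pairs have three properties.

- Every point belongs to $O(\log^dn)$ pairs.
- If $x\in V^-$ and $y\in V^+$, then $y-x$ lies in the cone of the pair.
- For any distinct $x,y\in P$, some pair has $x\in V^-$ and $y\in V^+$.

**Neighbor graphs.** Let $h$ be a sufficiently large constant multiple of $K$, to be fixed in Lemma 3.3. For $X,Y\subseteq P$ we define a directed graph $H(X,Y)$. For each pair, order the points along the axis of its cone. Add an edge from each of the last $h$ points of $V^-\cap X$ to each of the first $h$ points of $V^+\cap Y$, taking all points if there are fewer. Merge parallel edges, and add a loop of length zero at each point of $X\cap Y$. All in-degrees and out-degrees are $\tilde O(1)$.

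**Lemma 2.2.** *Let $x\in X$ and $i\le h$. Let $R$ be the $i$-th smallest distance from $x$ to a point of $Y$, and let $\tilde R$ be the $i$-th smallest length of an edge leaving $x$ in $H(X,Y)$; either is $\infty$ if it does not exist. Then $\tilde R\ge R$. If fewer than $h$ points of $X\setminus\{x\}$ are at distance less than $R$ from $x$, then $\tilde R\le2R$.*

**Cube queries.** In $\tilde O(1)$ time we can count the points in an axis-parallel cube and report one of them (see Section 5). Suppose that a cube contains $b\ge1$ points. Its *representative* is the pair $(u,m)$, where $u$ is the reported point and $m$ is the largest mass not exceeding $\max\{1,b/2\}$. Lemma 2.1(a) gives the following.

**Observation 2.3.** *The representative satisfies $m\ge b/4$, and $R_m(u)$ is at most the diameter of the cube.*

## 3 Processing events

**Cores.** The *state* of the algorithm is a set $Q\subseteq P$ of $k$ *anchors*, together with a mass $m(q)$ for each anchor $q$. We call $(q,m(q))$ a *core*. Its *radius* and its *separation* are
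$$r(q)=R_{m(q)}(q),\qquad \delta(q)=\operatorname{dist}(q,Q\setminus\{q\}).$$
We maintain the invariant
$$r(q)\le64\alpha\,\delta(q)\quad\text{for all }q\in Q.\tag{1}$$

Let $\tilde\delta(q)$ be the length of the shortest non-loop edge leaving $q$ in $H(Q,Q)$. Let $\tilde r_m(q)$ be the $K_m$-th smallest length of an edge leaving $q$ in $H(Q,P_m)$, and put $\tilde r(q)=\tilde r_{m(q)}(q)$. By Lemma 2.2, we always have $\tilde r_m(q)\ge R_m(q)$, and $\tilde r_m(q)\le2R_m(q)$ whenever $R_m(q)\le\delta(q)$. The lemma and (1) give
$$\delta(q)\le\tilde\delta(q)\le2\delta(q),\qquad r(q)\le\tilde r(q)\le2r(q).$$

Initially all masses are $1$, and $Q$ consists of the first $k$ points of a farthest-point traversal [14]. Then (1) holds, and every point is within distance $\min_q\delta(q)$ of $Q$.

**Centers.** The *list* of an anchor $q$ of mass $m$ consists of the endpoints of the $K_m$ shortest edges leaving $q$ in $H(Q,P_m)$. For each point of the list, consider the smallest ball around it that contains more than half of the list. The *center* $c(q)$ is the point for which this ball is smallest. This rule is familiar from robust estimation [17]. We output $C=\{c(q):q\in Q\}$. The balls $B(q,\tilde r(q))$ are disjoint by (1), so $|C|=k$.

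**Lemma 3.1.** *Let $q\in Q$ and $x\in\mathbb R^d$ with $x\ne c(q)$. At least $m(q)/4$ points of $P\cap B(q,\tilde r(q))$ are at distance more than $|x\,c(q)|/4$ from $x$.*

As a consequence, a core can make room for a new core at $x$. Its mass may drop by a large factor, but then its distance from $x$ compensates for the loss.

**Lemma 3.2.** *Let $q\in Q$, $x\in P$ and $0<\sigma\le|x\,c(q)|$, and put $D=|xq|+\tilde r(q)$. In $\tilde O(1)$ time we can find $u\in P$ and a mass $m'$ such that*
$$|uq|\le\tilde r(q)+\alpha D,\qquad |ux|\ge\sigma/8,\qquad R_{m'}(u)\le\alpha|ux|,\qquad m'|ux|^z=\Omega(m(q)\sigma^z).$$

**Candidates.** We next describe how to detect groups of points that are far from all centers. We cannot afford to maintain the distance from every point to $C$, so we truncate it.

Let $x\in P_m$, and let $R^+_m(x)$ be the $h$-th smallest distance from $x$ to a point of $P_m$. Consider the $h$-th shortest edge leaving $x$ in $H(P_m,P_m)$ and the shortest edge leaving $x$ in $H(P_m,C)$. Let $\sigma_m(x)$ be half of the smaller of their lengths. The upper bound of Lemma 2.2 always applies to the first edge, and it applies to the second whenever $\operatorname{dist}(x,C)\le R_m^+(x)$. Hence
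$$\tfrac12\min\{R_m^+(x),\operatorname{dist}(x,C)\}\le\sigma_m(x)\le\operatorname{dist}(x,C).\tag{2}$$

We call $(x,m)$ a *candidate* if the $K_m$-th shortest edge leaving $x$ in $H(P_m,P_m)$ has length at most $\alpha\sigma_m(x)/8$. This length lies between $R_m(x)$ and $2R_m(x)$. The *value* of the candidate is $m\,\sigma_m(x)^z$. The next lemma shows that the truncation loses only a constant factor.

**Lemma 3.3.** *Let $G=\max_{y\in P}\operatorname{dist}(y,C)^z\cdot\#B(y,\operatorname{dist}(y,C)/2)$. If $h/K$ is a sufficiently large constant, then some candidate has value $\Omega(G)$.*

*Proof.* Let $y$ attain the maximum, and put $\Delta=\operatorname{dist}(y,C)$, $b=\#B(y,\Delta/2)$ and $\eta=\alpha/400$. Cover $B(y,\Delta/2)$ by $O(1)$ cubes of diameter $\eta\Delta$ that meet it, and let $(u,m)$ represent the fullest one. Then $m=\Omega(b)$ and $R_m(u)\le\eta\Delta$.

Choose $x\in P_m\cap B(u,\eta\Delta)$. Then $R_m(x)\le2\eta\Delta$ and $\operatorname{dist}(x,C)\ge\Delta/3$. The maximality of $y$ gives $\#B(x,\Delta/6)\le3^zb=O(m)$. By Lemma 2.1(c), this ball contains $O(K)$ points of $P_m$, and we choose $h$ larger than this bound. Thus $R^+_m(x)>\Delta/6$, and (2) gives $\sigma_m(x)\ge\Delta/12$. Since $4\eta\Delta\le\alpha\Delta/96$, the pair $(x,m)$ is a candidate. Its value is $\Omega(b\Delta^z)$. ∎

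**Moves.** The moves use two large constants $g$ and $\Lambda$, where $g$ is a power of two. A core $(q,m)$ is *wide* if $\tilde r(q)>4\alpha\tilde\delta(q)$. It is *light* if $gm\le n$ and $\tilde r_{gm}(q)\le4\beta\tilde\delta(q)$. Initially and after every event, we repeatedly apply the first applicable rule below.

*Refit.* If there are wide or light cores, replace all of them simultaneously. For each such anchor $q$, cover $B(q,4\beta\tilde\delta(q))$ by $O(1)$ cubes of diameter $\alpha\tilde\delta(q)/4$ that meet it. The new core is the representative of the fullest cube. We count one move per replaced core.

*Swap.* Let $(x,m)$ be a candidate of maximum value, put $\sigma=\sigma_m(x)$, and let the anchor $q^*$ minimize $m(q^*)\tilde\delta(q^*)^z$. If $m\sigma^z\ge\Lambda\,m(q^*)\tilde\delta(q^*)^z$, perform the following steps, which count as one move.

1. Delete the core at $q^*$ and update $\tilde\delta$. If only one anchor remains, its separation is $\infty$.
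2. If an anchor $q$ has $|xq|\le\tilde\delta(q)/8$, replace its core by the pair $(u,m')$ of Lemma 3.2. Here we use the list, the center and $\tilde r(q)$ from before Step 1.
3. Insert the core $(x,m)$.

The state is *stable* if neither rule applies. A core that is not wide satisfies
$$r(q)\le\tilde r(q)\le8\alpha\,\delta(q).\tag{3}$$

**The potential.** Let $\mu(Q)$ be the minimum of $\sum_{e\in T}\ln|e|$ over all spanning trees $T$ of $Q$. It is attained by a Euclidean minimum spanning tree. For a large constant $\kappa$, define
$$\Phi=z\,\mu(Q)+\sum_{q\in Q}\ln m(q)-\kappa\sum_{q\in Q}\max\Bigl\{0,\ \ln\frac{r(q)}{\alpha\,\delta(q)}\Bigr\}.$$
The amount subtracted for $q$ is its *penalty*. We choose the constants in the order $\kappa,g,\Lambda$.

**Lemma 3.4.** *Refitting $j$ cores preserves (1) and increases $\Phi$ by at least $j$.*

*Proof.* A refitted anchor $q$ is displaced by at most $9\beta\delta(q)$. So every distance between anchors keeps at least a fraction $1-18\beta\ge1/2$ of its value. A new core has radius at most $\alpha\delta(q)/2$, and hence no penalty. The other cores satisfied (3), so they still satisfy (1).

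At most $\tau j$ edges of the new minimum spanning tree touch a refitted anchor. The separation of any other anchor can decrease only if its new nearest neighbor was refitted, which is the case for at most $\tau j$ anchors. Therefore the total loss in $z\mu(Q)$ and in the penalties of the other anchors is at most
$$(z+\kappa)\,\tau j\ln\frac1{1-18\beta}\le\frac{(z+\kappa)j}4.$$

Now consider a refitted core $(q,m)$. By (1) and Lemma 2.1(b), the ball $B(q,4\beta\tilde\delta(q))$ contains at least $m/4$ points, and at least $gm/4$ if the core is light. Thus the new mass is at least $m/c_1$, respectively $gm/c_1$, where $c_1$ depends only on $d$. If the core is wide, then $r(q)\ge2\alpha\delta(q)$, so a penalty of at least $\kappa\ln2$ disappears. The net gain per core is at least
$$\min\{\kappa\ln2,\ \ln g\}-\ln c_1-(z+\kappa)/4.$$
This is at least $1$ if first $\kappa$ and then $g$ is large enough. ∎

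**Lemma 3.5.** *A swap preserves (1) and increases $\Phi$ by at least $1$.*

*Proof.* Before a swap all cores satisfy (3). Step 1 decreases $\mu(Q)$ by at most $\ln\delta(q^*)$, because $q^*$ can be attached to its nearest anchor. No separation decreases, so $\Phi$ drops by at most $\ln(m(q^*)\tilde\delta(q^*)^z)$. Below, $\delta$ refers to the state after Step 1. Let $\Delta$ be the distance from $x$ to the anchors after Step 2.

Suppose first that Step 2 does nothing. Then every anchor $a$ has $|xa|>\delta(a)/8\ge|a\,c(a)|$. By (2), $\sigma\le|x\,c(a)|\le2|xa|$, so $\Delta\ge\sigma/2$.

Suppose next that Step 2 replaces $q$ by $u$. Then $|xq|\le\delta(q)/4$, so $q$ is the unique nearest anchor of $x$. By Lemma 3.2 and (3), $|uq|\le\delta(q)/8$. Every other anchor $a$ has $|xa|\ge\frac34|qa|$ and $|ua|\ge\frac78|qa|$. It follows that $x$ and $u$ become each other's nearest anchors, and $\Delta=|xu|\ge\sigma/8$.

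In both cases the new cores have no penalty, by Lemma 3.2 and the definition of a candidate. At most $2\tau$ other separations decrease, each by a factor of at most $8$. So (1) holds, and the penalties increase by $O(1)$ in total.

Replacing $q$ by $u$ decreases $\mu(Q)$ by at most $\tau\ln(8/7)$, as we see by putting $q$ back in the new tree. Inserting $x$ increases $\mu(Q)$ by at least $\ln\Delta-\tau\ln2$. To see this, delete $x$ from the new minimum spanning tree and join its other neighbors to its closest neighbor. This removes an edge of length at least $\Delta$ and at most doubles fewer than $\tau$ others.

If Step 2 does nothing, Steps 2 and 3 thus increase $\Phi$ by at least $\ln(m\Delta^z)-O(1)$. Otherwise they increase it by at least $\ln(m\,m'\Delta^z/m(q))-O(1)$. Both quantities are at least $\ln(m\sigma^z)-O(1)$. The swap therefore gains at least $\ln\Lambda-O(1)$, where the constant does not depend on $\Lambda$. ∎

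There are finitely many states, so at any fixed time the moves end in a stable state. We can now bound the cost of the solution.

**Theorem 3.6.** *In a stable state the cost of $C$ is $O(1)\cdot\mathrm{OPT}$.*

*Proof.* Let $\lambda=\min_qm(q)\delta(q)^z$. No swap applies, so Lemma 3.3 gives
$$G=O(\lambda).\tag{4}$$
No core is light. If $gm(q)\le n$, this implies $R_{gm(q)}(q)>2\beta\delta(q)$. By Lemma 2.1(a), or trivially if $gm(q)>n$, we get
$$\#B(q,2\beta\delta(q))\le2g\,m(q).\tag{5}$$

Let $\Gamma$ be an optimal set of $k$ centers. For $\gamma\in\Gamma$ put $\Delta_\gamma=\operatorname{dist}(\gamma,C)$ and $V_\gamma=\Delta_\gamma^z\cdot\#B(\gamma,\Delta_\gamma/6)$. Consider a point $p$ served by $\gamma$. If $|p\gamma|>\Delta_\gamma/6$, then $\operatorname{dist}(p,C)\le7|p\gamma|$, and otherwise $\operatorname{dist}(p,C)\le7\Delta_\gamma/6$. So it suffices to prove that $\sum_\gamma V_\gamma=O(\mathrm{OPT})$.

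Any point $y\in P\cap B(\gamma,\Delta_\gamma/6)$ has $\operatorname{dist}(y,C)\ge5\Delta_\gamma/6$, and $B(y,\operatorname{dist}(y,C)/2)$ contains $B(\gamma,\Delta_\gamma/6)$. By (4), $V_\gamma=O(\lambda)$ for every $\gamma$.

Call $B(q,\beta\delta(q))$ the *territory* of $q$. The territories are disjoint, and $\tilde r(q)\le\beta\delta(q)/10$ by (3). Let $k_0,k_1,k_2$ be the numbers of territories that contain no, exactly one, and at least two points of $\Gamma$.

Suppose that $\gamma$ is the only optimal center in the territory of $q$, and let $\ell=|\gamma\,c(q)|$. Then $\Delta_\gamma\le\ell\le1.1\beta\delta(q)$, so (5) gives $V_\gamma\le2g\,m(q)\ell^z$. If $\ell>0$, then by Lemma 3.1 at least $m(q)/4$ points of $B(q,\tilde r(q))$ are farther than $\ell/4$ from $\gamma$. Their distance from every other optimal center is at least $0.9\beta\delta(q)\ge\ell/4$. Hence the optimum pays $\Omega(V_\gamma)$ for the points of this territory.

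There remain $k-k_1$ optimal centers. Since $k_1+2k_2\le k=k_0+k_1+k_2$, we have $k_2\le k_0$, and so $k-k_1\le2k_0$. These centers contribute $O(k_0\lambda)$. On the other hand, the optimum pays at least $\frac{m(q)}4(0.9\beta\delta(q))^z=\Omega(\lambda)$ in each of the $k_0$ territories without an optimal center. ∎

## 4 Bounding the number of moves

### 4.1 The drift of approximately minimum bases

Consider a matroid on a ground set $E$, with weights $y(t)\in\mathbb R^E$ for $t\ge0$. For a vector $v\in\mathbb R^E$ and a basis $S$, write $v(S)=\sum_{e\in S}v_e$. A basis is *$W$-minimum* at time $t$ if it is a minimum basis for some weights $w$ with $\|w-y(t)\|_\infty\le W$. Define
$$\mathcal D_W(t;v)=\max\{v(S)-v(S'):S,S'\text{ are $W$-minimum at time }t\}.$$
As a function of $v$ this is a seminorm, and it is at most $\|v\|_1$.

**Theorem 4.1.** *Suppose that the functions $y_e$ are finite and consist of $M\ge2$ pieces in total. Suppose that each piece has the form $c+\sum_\zeta\ln|t-\zeta|$, where the sum is over at most $s$ complex numbers, called its roots. Then*
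$$\int_0^\infty\mathcal D_W(t;y'(t))\,dt=O\bigl((W+1)M\log M\bigr).$$

The integral of $\|y'(t)\|_1$ is infinite in general, so the proof has to exploit cancellation. Seen from far away, a group of nearby roots acts as a single multiple root. The weights are then nearly linear functions, with small integer slopes, of the logarithm of the distance to the group. The following lemma compares the total slopes of bases in this situation.

**Lemma 4.2.** *Let $a\in\{0,\dots,s\}^E$, $X\subseteq E$ and $L>0$. Let $S$ and $\hat S$ be minimum bases for weights $w$ and $\hat w$.*

(a) *If $|\hat w_e+La_e-w_e|<L/2$ for all $e\notin X$, then $a(S)\le a(\hat S)+s|X|$.*

(b) *If $|\hat w_e-La_e-w_e|<L/2$ for all $e\notin X$, then $a(S)\ge a(\hat S)-s|X|$.*

To form the groups, call the roots and the starting times of the pieces of $y_e$ the *marks* of $e$. There are $O(M)$ marks, counted with multiplicity. Build a balanced binary search tree on their distinct real parts; this tree is used only in the analysis. For a node $v$, let $\theta_v$ be its key, and let $Z_v$ consist of the marks whose real parts lie in its subtree. Let $\rho_v$ be the distance from $\theta_v$ to the nearest key of a proper ancestor, with $\rho_v=\infty$ at the root. Then
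$$\sum_v|Z_v|=O(M\log M),\qquad |\zeta-\theta_v|\ge\rho_v\ \text{ for every mark }\zeta\notin Z_v.\tag{6}$$
Let $\chi_{v,\zeta}(t)=1/(t-\theta_v)$ if $|\zeta-\theta_v|\le|t-\theta_v|<\rho_v/2$, and let $\chi_{v,\zeta}(t)=0$ otherwise.

**Lemma 4.3.** *For every root $\zeta$,*
$$\int_{\mathbb R}\Bigl|\frac d{dt}\ln|t-\zeta|-\sum_{v:\,\zeta\in Z_v}\chi_{v,\zeta}(t)\Bigr|\,dt=O(\log M).$$

*Proof of Theorem 4.1.* Let $a^v_e(t)$ be the number of roots $\zeta\in Z_v$ of the current piece of $y_e$ with $|\zeta-\theta_v|\le|t-\theta_v|$. By Lemma 4.3 and the seminorm property, the integral in the theorem is at most
$$O(M\log M)+\sum_v\int_{t\ge0,\ |t-\theta_v|<\rho_v/2}\frac{\mathcal D_W(t;a^v(t))}{|t-\theta_v|}\,dt.$$
By (6), it suffices to show that the term of $v$ is $O((W+1)|Z_v|)$.

Fix $v$ and one side of $\theta_v$, and substitute $t=\theta_v\pm e^\xi$. Then $\xi$ ranges over an interval $J$, and the measure $dt/|t-\theta_v|$ becomes $d\xi$. For a mark $\zeta$ put $\xi_\zeta=\ln|\zeta-\theta_v|$, which may be $-\infty$. Using the constant and the roots of the current piece of $y_e$, define
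$$\hat y_e(\xi)=c+\sum_{\zeta\in Z_v}\max\{\xi,\xi_\zeta\}+\sum_{\zeta\notin Z_v}\xi_\zeta.$$
Let $a_e(\xi)$ be the number of roots in the first sum with $\xi_\zeta\le\xi$. For $\xi\notin J$, define both quantities using the piece that is current at the nearer end of $J$. On $J$ we have $a(\xi)=a^v(t)$.

Set $L=2(W+s)+1$. Let $X(\xi)$ be the set of elements that have a mark $\zeta\in Z_v$ with $|\xi-\xi_\zeta|\le L$. Then $\int|X(\xi)|\,d\xi\le2L|Z_v|$. For $\xi\in J$ and $e\notin X(\xi)$ we claim that
$$|y_e(t)-\hat y_e(\xi)|\le s,\qquad a_e(\xi\pm L)=a_e(\xi),\qquad \hat y_e(\xi\pm L)=\hat y_e(\xi)\pm La_e(\xi).\tag{7}$$
Indeed, for each root $\zeta$ of the current piece, one of $|t-\theta_v|$ and $|\zeta-\theta_v|$ is at least twice the other. For $\zeta\notin Z_v$ the larger one is $|\zeta-\theta_v|$, by (6). So $|t-\zeta|$ is within a factor $2$ of the larger one, which proves the first statement. Every change of piece inside $J$ is a mark in $Z_v$, again by (6). Hence neither the piece nor the slope of $e$ changes on $[\xi-L,\xi+L]$, which proves the other two statements.

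Let $\hat S(\xi)$ be the minimum basis for $\hat y(\xi)$, with ties broken by a fixed order. Put $\Psi(\xi)=\sum_{e\in\hat S(\xi)}a_e(\xi)$, and note that $0\le\Psi(\xi)\le|Z_v|$. Let $S$ be $W$-minimum at time $t$. By (7), Lemma 4.2(a) applies with $\hat w=\hat y(\xi-L)$, and Lemma 4.2(b) applies with $\hat w=\hat y(\xi+L)$. The vectors $a(\xi)$ and $a(\xi\pm L)$ differ only on $X(\xi)$, so
$$\Psi(\xi+L)-2s|X(\xi)|\ \le\ \sum_{e\in S}a_e(\xi)\ \le\ \Psi(\xi-L)+2s|X(\xi)|.$$
It follows that
$$\mathcal D_W(t;a^v(t))\le\Psi(\xi-L)-\Psi(\xi+L)+4s|X(\xi)|.$$
Over any bounded interval, the integral of $\Psi(\xi-L)-\Psi(\xi+L)$ telescopes and is at most $2L|Z_v|$. Thus the integral over $J$ is at most $(2+8s)L|Z_v|$. ∎

The following consequence shows in the simplest setting how the theorem counts moves.

**Corollary 4.4.** *Suppose in addition that the weights are continuous, and let $0<\varepsilon\le1$. Start with a minimum basis, and make an exchange whenever one lowers the weight by at least $\varepsilon$. Then there are $O(\varepsilon^{-1}M\log M)$ exchanges.*

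*Proof.* Between exchanges, the basis $S$ becomes minimum if we lower the weights of its elements by $\varepsilon$. So $S$ is $\varepsilon$-minimum. The excess of $y(S)$ over the minimum weight starts at zero and is never negative. It grows at rate at most $\mathcal D_\varepsilon(t;y'(t))$, and each exchange lowers it by at least $\varepsilon$. ∎

In contrast, an exact minimum basis can change $\Omega(M^{4/3})$ times already when the functions $e^{y_e}$ are linear [9].

### 4.2 The drift of the potential

Let $E$ be the set of pairs of points, and put $y_{pq}(t)=\ln|pq|$. On each piece, $|pq|^2$ is a nonnegative real polynomial of degree at most $2s$. It therefore equals a constant times $\prod_\zeta|t-\zeta|^2$ for at most $s$ complex numbers $\zeta$. So Theorem 4.1 applies with $M\le nN$.

We use two matroids on $E$. The bases of the first are the spanning trees of $P$, and the bases of the second are the forests with $n-k$ edges. Let $W$ be a sufficiently large multiple of $\log n$, and let $\mathcal D(t)$ be the sum of $\mathcal D_W(t;y'(t))$ over the two matroids. Then
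$$\int_0^\infty\mathcal D(t)\,dt=O(nN\log^2n).\tag{8}$$

**Lemma 4.5.** *In the initial state and in every stable state, $\mu(Q)=y(T)-y(F)$ for a $W$-minimum spanning tree $T$ and a $W$-minimum forest $F\subseteq T$ with $n-k$ edges, where $T\setminus F$ is a minimum spanning tree of $Q$.*

**Lemma 4.6.** *At almost every time at which the state is stable, the total penalty changes at rate $O(\mathcal D(t))$.*

**Theorem 4.7.** *The algorithm makes $O(nN\log^2n)$ moves.*

*Proof.* Let $T^*$ and $F^*$ be minimum bases of the two matroids at time $t$, and put $\mu^*(t)=y(T^*)-y(F^*)$. This function is continuous and piecewise smooth, and it does not depend on the algorithm.

The weight of a $W$-minimum basis exceeds the minimum by at most $2nW$. By Lemma 4.5 and (1), we therefore have $|\Phi-z\mu^*|=O(n\log n)$ initially and in every stable state.

Between moves the state is stable, the masses are constant, and $\Phi$ is continuous and piecewise smooth. At almost every such time,
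$$\frac d{dt}\bigl(\mu(Q)-\mu^*\bigr)=\bigl(y'(T)-y'(T^*)\bigr)-\bigl(y'(F)-y'(F^*)\bigr),$$
which is at most $\mathcal D(t)$ in absolute value. By Lemma 4.6, the motion thus decreases $\Phi-z\mu^*$ at rate $O(\mathcal D(t))$. Each move increases it by at least one. Hence the number of moves made before any stable state is $O(n\log n+\int\mathcal D(t)\,dt)$, and (8) completes the proof. ∎

## 5 Data Structure

We work in the usual model for kinetic data structures, where roots of polynomials of constant degree can be computed and compared in constant time. Failure times are kept in a priority queue. Ties are resolved by the order just after the current time, and then by index. The approximation guarantee at the instant of an event follows by continuity. We maintain the following information.

1. The points, sorted along each coordinate axis, each cone axis and each linear form that defines a cone. There is one certificate for every two consecutive points.
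2. The nonempty sets $V^\pm$. The intersection of each with $Q$, with $C$ and with every $P_m$ is stored in a search tree in axis order. From these we maintain the graphs $H(Q,Q)$, $H(Q,P_m)$, $H(P_m,P_m)$ and $H(P_m,C)$.
3. For the coordinate axes, the nonempty products of dyadic rank intervals, with their points and their sizes.
4. For each point, certificates that compare the lengths of all edges leaving it, with the $O(1)$ fixed multipliers used in Section 3. They determine the lists, the wide and light cores, the candidates, and the edges that define $\tilde\delta$ and $\sigma_m$.
5. For each list, certificates that compare all distances within it. They determine the center.
6. Two kinetic tournaments [2] on fixed balanced trees. One finds the candidate that maximizes $m^{2/z}\sigma_m(x)^2$, and the other finds the anchor that minimizes $m(q)^{2/z}\tilde\delta(q)^2$. One more certificate compares the two winners.

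Every certificate is the sign of a polynomial of degree at most $2s$, so it fails $O(1)$ times until a point in it starts a new piece. The graphs have degree $\tilde O(1)$ and the lists are disjoint. Hence the space is $\tilde O(n)$, and every point occurs in $\tilde O(1)$ certificates.

### 5.1 Queries

For a cube query, we convert the cube to a box of ranks by binary search, split this box into $O(\log^dn)$ dyadic boxes, and consult item 3.

For Step 2 of a swap, we inspect the first anchor of $V^+$ for every pair with $x\in V^-$, and $x$ itself if it is an anchor. As in the proof of Lemma 2.2, the nearest of these is within $2\operatorname{dist}(x,Q)$ of $x$. If the anchor $q$ of Step 2 exists, then all other anchors are at least three times as far from $x$, so this procedure finds it. Thus a move takes $\tilde O(1)$ time. The same procedure applied to $C$ returns a $2$-approximate nearest center for any input point.

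### 5.2 Counting events

The sorted orders change $O(nN)$ times. There are at most $N$ changes of piece, and there are $\tilde O(nN)$ moves by Theorem 4.7. All other changes are caused by these, through a constant number of stages.

First, each of these changes affects $\tilde O(1)$ edges of the graphs that do not involve $C$, and so it creates $\tilde O(1)$ certificates among those edges. The lists therefore change $\tilde O(nN)$ times. Second, each change to a list, or to the trajectory of one of its points, creates $\tilde O(1)$ certificates in item 5. So $C$ changes $\tilde O(nN)$ times. Third, the graphs $H(P_m,C)$ then undergo $\tilde O(nN)$ changes, which bounds the remaining certificates of item 4.

It follows that the functions at the leaves of the tournaments have $\tilde O(nN)$ polynomial pieces in total. The upper or lower envelope of $j$ polynomials of bounded degree, each defined on an interval, has $O(j\log j)$ pieces [20]. We apply this at every node of the tournaments and sum over the $O(\log n)$ levels. This shows that item 6 also causes $\tilde O(nN)$ events.

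Each of the changes counted above takes $\tilde O(1)$ time, and the farthest-point traversal takes $O(nk)$ time. Together with Theorem 3.6, this proves Theorem 1.1 for $k\ge2$.

For $k=1$, choose the mass $m$ with $n/4<m\le n/2$. By Lemma 2.1, $K_m\le|P_m|\le8K_m$. Use all of $P_m$ as the list, and maintain its center $c$ as in item 5. Let $\gamma$ be an optimal center. The proof of Lemma 3.1 shows that $\mathrm{OPT}\ge\frac m4(|\gamma c|/4)^z$. Hence the cost of $c$ is at most $2^z(\mathrm{OPT}+n|\gamma c|^z)=O(\mathrm{OPT})$. This completes the proof of Theorem 1.1.

## A Missing Proofs from Section 2

*Proof of Lemma 2.1.* Split time into at most $N$ intervals on which all trajectories are polynomial. On one interval, whether a point lies in $B(x,r)$ at time $t$ is determined by the sign of a polynomial of bounded degree in the $d+2$ variables $x,r,t$. A family of $n$ such polynomials has $n^{O(1)}$ sign patterns [18, Section 6.2]. So only $n^{O(1)}$ different subsets $P\cap U$ ever occur.

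For a fixed subset and a fixed mass $m$, we claim that
$$\Bigl|\frac m{K_m}|P_m\cap U|-\#U\Bigr|\le\frac14\max\{m,\#U\}$$
with probability at least $1-2e^{-\Omega(K)}$. This is trivial for $m\le K$, and it follows from the Chernoff bound otherwise. By a union bound it holds for all subsets and masses with high probability, and it implies (a), (b) and (c). ∎

*Proof of Lemma 2.2.* The lower bound is immediate. For the upper bound we may assume $R<\infty$. We use the standard cone argument [3]. Let $v,v'$ be nonzero vectors in one cone, and suppose that the projection of $v'$ on the axis is at most that of $v$. Then $|v'|\le|v|/\cos(\pi/12)<1.1|v|$. The angle between them is at most $\pi/6$, so
$$|v-v'|^2\le|v|^2+|v'|\bigl(|v'|-\sqrt3\,|v|\bigr)<|v|^2.$$

Let $y\ne x$ be one of the $i$ points of $Y$ nearest to $x$, and take a pair with $x\in V^-$ and $y\in V^+$. Suppose that $x'\in V^-\cap X$ comes after $x$ along the axis. Taking $v=y-x$ and $v'=y-x'$ gives $|xx'|<|xy|\le R$. There are fewer than $h$ such points, so $x$ is among the last $h$ points of $V^-\cap X$.

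Thus $x$ has an edge to $y$, or it has edges to $h$ points $y'\in V^+\cap Y$ that precede $y$. In the second case, taking $v'=y'-x$ shows that all these edges have length at most $2R$. If the second case never occurs, then $x$ has edges to all of its $i$ nearest points. ∎

## B Missing Proofs from Section 3

*Proof of Lemma 3.1.* Let $\ell=|x\,c(q)|$, and suppose that $B(x,\ell/4)$ contains more than half of the list. Then so does the ball of radius $\ell/2$ around any list point in it. By the choice of the center, so does $B(c(q),\ell/2)$. This is impossible, since that ball is disjoint from $B(x,\ell/4)$. Hence at least half of the list lies in $B(q,\tilde r(q))\setminus B(x,\ell/4)$, and Lemma 2.1(b) applies. ∎

*Proof of Lemma 3.2.* Suppose first that $D\ge3n\sigma$. If $|xq|\ge D/3$, let $u=q$. Otherwise let $u$ be the list point with $|uq|=\tilde r(q)$, so that $|ux|\ge\tilde r(q)-|xq|\ge D/3$. In both cases $|ux|\ge n\sigma$, and the pair $(u,1)$ has all four properties.

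Now suppose that $D<3n\sigma$, and put $\ell_i=2^{i-2}\sigma$. There are $O(\log n)$ indices $i\ge0$ with $\ell_i<D$. For each of them, cover $B(x,2\ell_i)$ by $O(1)$ cubes of diameter $\alpha\ell_i/2$. Among the representatives $(u,m')$ of the nonempty cubes, keep those with
$$|ux|\ge\ell_i/2\qquad\text{and}\qquad|uq|\le\tilde r(q)+\alpha D.$$
Return one that maximizes $m'|ux|^z$. Every pair that is kept has the first three properties.

By Lemma 3.1, at least $m(q)/4$ points $p\in B(q,\tilde r(q))$ satisfy $\ell_0<|px|\le D$. So for some $i$, at least $2^{-i-3}m(q)$ of them satisfy $\ell_i<|px|\le2\ell_i$. One cube of this index contains a constant fraction of these points. Its representative is within $\alpha\ell_i/2$ of one of them, so it is kept. Since $z\ge1$, it satisfies
$$m'|ux|^z=\Omega\bigl(2^{-i}m(q)\cdot2^{iz}\sigma^z\bigr)=\Omega(m(q)\sigma^z).\qquad∎$$

## C Missing Proofs from Section 4

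### C.1 The drift of approximately minimum bases

*Proof of Lemma 4.2.* We prove (a); the proof of (b) is the same with $-a$ in place of $a$. Changing the weight of one element changes a minimum basis by at most one exchange. So we may reset $w_e$ to $\hat w_e+La_e$ for all $e\in X$, which changes $a(S)$ by at most $s|X|$. It remains to treat the case $X=\emptyset$.

Perturb $w$ and $\hat w$ slightly, so that $S$ and $\hat S$ are the unique minimum bases and at most one pair of elements is tied at any point of the segment from $w$ to $\hat w$. The strict inequalities in the hypothesis persist. Now move the weights along this segment. The greedy basis changes only when an element $e$ becomes lighter than an element $f$, and then $e$ replaces $f$.

Over the whole segment, the weight of $e$ minus the weight of $f$ changes by $L(a_f-a_e)$ plus an error smaller than $L$ in absolute value. This change is negative, and $a$ is integral, so $a_e\ge a_f$. Thus no exchange decreases the value of $a$ on the basis. ∎

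*Proof of Lemma 4.3.* For real $\theta$, let $\omega_{\theta,\ell}(t)=1/(t-\theta)$ if $|t-\theta|\ge\ell$, and let it be $0$ otherwise. In particular $\omega_{\theta,\infty}=0$. Write $f\approx f'$ if $\int_{\mathbb R}|f-f'|=O(1)$. Then
$$\omega_{\theta,\ell}\approx\omega_{\theta',\ell'}\quad\text{whenever }\ell'=\Theta(\ell)\text{ and }|\theta-\theta'|=O(\ell).\tag{9}$$
Indeed, this is trivial for $\ell\in\{0,\infty\}$. Otherwise we may translate and scale so that $\theta=0$ and $\ell=1$. The difference is then bounded, and it is $O(t^{-2})$ for large $|t|$. Abbreviate $\omega_\ell=\omega_{\operatorname{Re}\zeta,\ell}$. The same argument shows that $\frac d{dt}\ln|t-\zeta|\approx\omega_{|\operatorname{Im}\zeta|}$.

The nodes $v$ with $\zeta\in Z_v$ form the search path $v_0,\dots,v_j$ of $\operatorname{Re}\zeta$, where $j=O(\log M)$. Put $u_i=|\zeta-\theta_{v_i}|$, $\ell_i=\min\{u_0,\dots,u_i\}$ and $\ell_{-1}=\infty$. Then $\ell_j=|\operatorname{Im}\zeta|$. By telescoping, it suffices to prove that
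$$\chi_{v_i,\zeta}\approx\omega_{\ell_i}-\omega_{\ell_{i-1}}\quad\text{for every }i.$$
For $i=0$ this is (9). For $i\ge1$, write $\theta=\theta_{v_i}$ and $\rho=\rho_{v_i}$. The triangle inequality gives $|\rho-\ell_{i-1}|\le u_i$.

If $u_i\le\ell_{i-1}/4$, then $\ell_i=u_i<\rho/2$ and $\rho=\Theta(\ell_{i-1})$. Thus $\chi_{v_i,\zeta}=\omega_{\theta,u_i}-\omega_{\theta,\rho/2}$, and we apply (9) to both terms.

If $u_i>\ell_{i-1}/4$, then $\rho\le5u_i$ and $\ell_i\ge\ell_{i-1}/4$. In this case each side has $L^1$ norm $O(1)$. ∎

### C.2 The drift of the potential

*Proof of Lemma 4.5.* Let $\delta_0=\min_q\delta(q)$. We first show that every point is within distance $O(n\delta_0)$ of $Q$. This holds in the initial state. In a stable state, (4) gives
$$\operatorname{dist}(p,C)^z\le G=O(\lambda)=O(n\delta_0^z)\quad\text{for all }p\in P.$$
By (3), the center nearest to an anchor $q$ is $c(q)$. Hence also $|q\,c(q)|\le G^{1/z}$, and so $\operatorname{dist}(p,Q)\le2G^{1/z}=O(n\delta_0)$.

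Contract $Q$ to a single vertex, and let $F$ be a minimum spanning tree of the resulting graph. As a subgraph on $P$, it is a forest with $n-k$ edges and one anchor in each component. Its edges have length $O(n\delta_0)$, since a minimum spanning tree minimizes the longest edge. Let $T$ be the union of $F$ and a minimum spanning tree of $Q$.

Consider a pair $f\notin F$. If both endpoints of $f$ are in the same component of $F$, then $f$ is a longest edge of the cycle that it closes. Otherwise $f$ joins the components of two anchors $q$ and $q'$. By the cycle property in the contracted graph, $f$ is a longest edge on the path from $q$ to $q'$ in $F+f$. Therefore $|f|\ge|qq'|/n\ge\delta_0/n$. In this case every edge of $F$ has length $O(n^2|f|)$. Moreover, every edge on the path from $q$ to $q'$ in the minimum spanning tree of $Q$ has length at most $|qq'|\le n|f|$.

So for each of the bases $T$ and $F$, in its own matroid, every element $e$ of the fundamental circuit of a non-basis element $f$ satisfies $y_e\le y_f+W$. Lowering the weights of the basis elements by $W$ makes the basis minimum. ∎

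*Proof of Lemma 4.6.* At almost every time, only anchors with positive penalty contribute. For such an anchor $q$, let $u_q\in P$ and $q'\in Q$ satisfy $r(q)=|qu_q|$ and $\delta(q)=|qq'|$. By (3),
$$\alpha\delta(q)\le|qu_q|\le8\alpha\delta(q).$$
At almost every time the penalty of $q$ has derivative $\kappa(y'_{qu_q}-y'_{qq'})$.

The pairs $\{q,q'\}$ form a multigraph of maximum degree at most $\tau+1$. So we can split the anchors with positive penalty into $O(\tau)$ classes such that, within a class, the pairs $\{q,q'\}$ are disjoint and the derivatives have the same sign. Fix one class, and consider its triangles $\{q,u_q,q'\}$. The ball $B(q,\delta(q)/3)$ contains no vertex of another triangle. Indeed, every anchor $a\ne q$ is at distance at least $\delta(q)$ from $q$, and $|qu_a|\ge(1-8\alpha)|qa|$.

Give all three edges of the triangle of $q$ the new length $\ell_q=\alpha\delta(q)/(2n)$. This changes the weights $y$ by at most $W$. Run Kruskal's algorithm with the new lengths, and process the three edges of each triangle consecutively.

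Consider the moment at which the triangle of $q$ is reached. Every accepted edge that touches $B(q,\delta(q)/3)$ is unmodified and has length at most $\ell_q$. Hence a simple path of accepted edges that starts at $q$ or $u_q$ stays within distance $\alpha\delta(q)/2$ of its start. The points $q$, $u_q$ and $q'$ are therefore in three different components. The algorithm may accept any two of the three edges, and this choice does not affect the rest of its run.

Let $T_1$ be the tree obtained by always accepting $qu_q$ and $u_qq'$. Let $T_2$ be the tree obtained by always accepting $qq'$ and $u_qq'$. Both trees are $W$-minimum, so the sum over the class satisfies
$$\sum_q|y'_{qu_q}-y'_{qq'}|=|y'(T_1)-y'(T_2)|\le\mathcal D(t).$$
Summing over the classes proves the lemma. ∎

## D The Lower Bound

*Proof of Theorem 1.2.* Write $k=2\nu-1$, and choose $\varepsilon>0$ with $An(2\varepsilon)^z<1$. For $i,j\in\{1,\dots,\nu\}$, place a stationary point $a_i$ at $(i\nu,0)$, and let $b_j$ move along $(t-j(\nu+1),\varepsilon)$. Place the other $n-2\nu$ points, stationary and distinct, vertically below $a_1$ and within distance $\varepsilon$ of it. They form one *group* with $a_1$, and every other point is a group by itself.

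The point $b_j$ passes over $a_i$ at time $t_{ij}=i\nu+j(\nu+1)$. These $\nu^2$ times are distinct integers. At time $t_{ij}$ we have $\mathrm{OPT}\le n(2\varepsilon)^z$, and every group other than those of $a_i$ and $b_j$ is at distance at least $1$ from all other groups. An $A$-approximate solution must therefore have a center in each of these groups. Since $k<2\nu$, it has no center in one of the groups of $a_i$ and $b_j$.

It follows that the solution changes between any two consecutive times $t_{ij}$ and $t_{i'j'}$ with $i\ne i'$ and $j\ne j'$. If $i=i'$ or $j=j'$, then the two times differ by at least $\nu$. All times lie in $[0,2\nu^2+\nu]$, so this happens for at most $2\nu+1$ consecutive pairs. Hence there are at least $\nu^2-2\nu-2=\Omega(k^2)$ changes. ∎
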